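\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Query Bounds for Metric Forest Completion and Learning-Augmented Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric forest completion (MFC) asks for the lightest spanning tree of $n$ points in a metric space that contains a given forest with $t$ components. The best known worst-case guarantees in subquadratic time are a factor $2$ for MFC and a factor $2\gamma$ for the minimum spanning tree (MST), where $\gamma\ge1$ measures the quality of the forest. We give a deterministic algorithm that, from the weighted forest, obtains factors $1+\eps$ and $(1+\eps)\gamma$ with $O(t^2/\eps^2)$ distance queries. We prove that this is optimal for MFC, even among randomized algorithms, and we determine the best error up to a constant factor for every $t$ and every budget up to a constant fraction of $n^2$. For the MST we show that $\gamma$ is the limit of what subquadratic algorithms can achieve, even if they may discard the forest. For fixed $\gamma>1$, reaching exactly the factor $\gamma$ takes $\Theta(n^{4/3}t^{2/3})$ queries with randomization (for the expected weight) and $\Theta(n^2)$ without it.
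\end{abstract}

\section{Introduction}
Minimum spanning trees of metric spaces underlie single-linkage clustering and many other methods of data analysis. If the metric can only be accessed by querying distances, then even a constant-factor approximation needs a quadratic number of queries~\cite{indyk}. Veldt et al.~\cite{veldt25} proposed a learning-augmented way around this barrier. A heuristic supplies an \emph{initial forest} with $t$ components, and the algorithm joins these into a spanning tree. They called the joining problem \textsc{Metric Forest Completion} (MFC) and gave a $2.62$-approximation that uses $O(nt)$ queries. The resulting tree is within a factor $2\gamma+1$ of an MST, where $\gamma$ measures the overlap between the forest and an MST.

A follow-up paper~\cite{veldt26} improved these factors to $2$ and $2\gamma$ and showed that they are tight for that algorithm. It closed by asking whether subquadratic algorithms can beat $2$ in the worst case, and whether there are lower bounds that apply to all subquadratic algorithms.

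\paragraph{The present work: the price of each approximation factor.}
We answer both questions by determining how the best approximation factor depends on the number $Q$ of queries. The answer is governed by
\begin{equation}\label{eq:delta}
\Delta=\Delta(t,Q)=\min\Big\{t,\ \max\Big\{\frac{t^2}{Q},\frac{t}{\sqrt Q}\Big\}\Big\}
=\begin{cases}t&\text{if }1\le Q\le t,\\ t^2/Q&\text{if }t\le Q\le t^2,\\ t/\sqrt Q&\text{if }Q\ge t^2.\end{cases}
\end{equation}
Our contributions are as follows; see also Table~\ref{tab:results}. The matching bounds hold for all $2\le t\le n$ and all $Q$ up to a small constant times $n^2$.
\begin{itemize}[leftmargin=12pt,itemsep=2pt]
\item \textbf{Optimal completion algorithm.} The best factor for MFC is $1+\Theta(\Delta)$ (Theorems~\ref{thm:hard} and~\ref{thm:main}). The algorithm is deterministic and runs in time $O(n+Q)$, while the lower bound allows randomization. With the $O(nt)$ queries used in earlier work, the factor is $1+O(\sqrt{t/n})$.
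\item \textbf{Optimal learning-augmented guarantees.} For fixed $\gamma>1$ and $Q\ge n$, the best factor for metric MST is
\[
\gamma+\Theta(\Delta)\ \text{ deterministically},\qquad \gamma+\Theta(\Delta)-\Theta(Q/n^2)\ \text{ with randomization},
\]
where the constants depend on $\gamma$ (Theorems~\ref{thm:hardgamma}, \ref{thm:main} and~\ref{thm:rand}). If $\gamma$ may grow with $n$, the best factor is $\Theta(\min\{\gamma+\Delta,n^2/Q\})$ with absolute constants (Corollary~\ref{cor:allgamma}).
\item \textbf{Forests with unknown weights.} If the weights of the forest are not supplied, they cost $n-t$ more queries. A linear number of queries is then necessary for any factor bounded away from $3-2/t$ from below, whereas $\binom t2$ queries suffice for $3-2/t$ (Theorem~\ref{thm:unknown}).
\end{itemize}

\begin{table}[t]
\centering
\caption{Worst-case guarantees. In the third row, $0<\eps\le1$, and $n-t$ queries are added if the weights of the forest are not supplied. In the last row, $\gamma>1$ is fixed.}
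\label{tab:results}
\begin{tabular}{llll}
\toprule
& MFC & Metric MST & Queries\\
\midrule
Veldt et al.~\cite{veldt25} & $2.62$ & $2\gamma+1$ & $O(nt)$\\
Veldt et al.~\cite{veldt26} & $2$ & $2\gamma$ & $O(nt)$\\
This paper, deterministic & $1+\eps$ & $(1+\eps)\gamma$ & $\Theta(\min\{n^2,t^2/\eps^2\})$\\
This paper, randomized & -- & $\gamma$ & $\Theta(n^{4/3}t^{2/3})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Technical Preliminaries}
Let $(\X,d)$ be a metric space with $n$ points, viewed as a complete graph. We write $w(F)$ for the total length of an edge set $F$, and $\MST$ for the weight of a minimum spanning tree of $\X$. No distance exceeds $\MST$. We also use the following classical fact; see, e.g.,~\cite{kmb}.

\begin{observation}\label{obs:tour}
Every $Y\subseteq\X$ with $|Y|\ge2$ contains two points at distance at most $2\,\MST/|Y|$, and has a spanning tree of weight at most $(2-2/|Y|)\,\MST$.
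\end{observation}
\begin{proof}
Double the edges of an MST and shortcut an Euler tour to $Y$. This gives a closed walk with $|Y|$ edges and weight at most $2\,\MST$. Take its shortest edge for the first claim, and delete its longest edge for the second.
\end{proof}

\paragraph{Query algorithms.}
An algorithm has \emph{budget} $Q$ if every run queries at most $Q$ distances. Queries may be adaptive. The approximation factor of a randomized algorithm is the worst-case ratio of the expected output weight to the optimum. Stated running times count a query as one step. Directly from~\eqref{eq:delta},
\begin{equation}\label{eq:deltafacts}
\Delta\ge t/\sqrt Q,\qquad \Delta\ge\min\{t,t^2/Q\},\qquad\text{and}\qquad Q\cdot\Delta(t,Q)\text{ is nondecreasing in }Q.
\end{equation}

\section{Metric Forest Completion with a Query Budget}
\subsection{Formalizing the problem}
We use the definitions of~\cite{veldt25}. The initial forest consists of a partition $\mathcal P=\{P_1,\dots,P_t\}$ of $\X$, with $t\ge2$, and a spanning tree $T_i$ of each $P_i$. Its edge set is $E_t$ and its weight is $W=w(E_t)$. Except in Section~\ref{sec:unknown}, the weights of its edges are part of the input. A \emph{completion} is a set $M$ of $t-1$ edges such that $E_t\cup M$ is a spanning tree. With $M^*$ a lightest completion, the optimum of MFC is $\OPT=W+w(M^*)\ge\MST$.

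For a spanning tree $T$, let $T(\mathcal P)$ be the set of its edges that lie inside components. The forest has \emph{overlap at most $\gamma$}, where $\gamma\ge1$, if some minimum spanning tree $T$ satisfies $W\le\gamma\,w(T(\mathcal P))$. The other edges of $T$ connect the components, so $w(M^*)\le\MST-w(T(\mathcal P))$. As noted in~\cite{veldt26}, it follows that
\begin{equation}\label{eq:gamma}
W\le\OPT\le\gamma\,\MST.
\end{equation}
In the \emph{learning-augmented MST problem}, the forest has overlap at most $\gamma$, the algorithm may return any spanning tree, and its weight is compared with $\MST$.

\paragraph{Conventions for lower bounds.}
Throughout, $c=10^{-8}$; we have not optimized this constant. The lower bounds allow the algorithm to know $\gamma$. Our hard instances have distinct points at distance zero, but only for convenience. Adding $\eta>0$ to all distances between distinct points gives a proper metric and adds $(n-1)\eta$ to the weight of every spanning tree. Whenever we bound the overlap, the MST that we use has exactly $n-t$ edges inside components, so the bound survives this change. Letting $\eta\to0$ then transfers each lower bound to proper metrics.

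\subsection{The query complexity of completion}
We begin with a bound on how many independent hidden objects an algorithm can find.

\begin{lemma}\label{lem:search}
Let $S_1,\dots,S_k$ be disjoint subsets of $\X$. Let the metric depend on independent variables $z_1,\dots,z_k$, each uniform on $D$ candidates, and let the rest of the input be fixed. Call each endpoint of a query that lies in $S_i$ a \emph{probe} of $i$. Suppose that, for each $i$ and each fixed value of $(z_j)_{j\ne i}$, we can specify a default answer for every query, and at most one candidate \emph{named} by each probe of $i$, such that the true answer is the default unless a probe in that query names $z_i$. Say that $i$ is \emph{found} if some probe names $z_i$. Then an algorithm with budget $q$ finds at most $4q/D$ indices in expectation.
\end{lemma}
\begin{proof}
Fix $i$, the other variables, and the random choices of the algorithm. Run the algorithm on the default answers until it stops or has named all $D$ candidates. Let $y_1,\dots,y_J$ be the distinct candidates named, in order. The true run makes the same queries up to and including the first one that names $z_i$. So $i$ is found with probability $J/D$. Moreover, the number $q_i$ of probes of $i$ in the true run is at least $j$ if $z_i=y_j$, and at least $J$ if $z_i\notin\{y_1,\dots,y_J\}$. Hence $\E[q_i]\ge J/2$, and $\Pr[i\text{ is found}]\le2\,\E[q_i]/D$. Average over what was fixed, and sum over $i$ using $\sum_iq_i\le2q$.
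\end{proof}

\paragraph{The gadget.}
The random space $G(k,m,N)$ has a root $o$, anchors $u_1,\dots,u_N$, and blocks $S_1,\dots,S_k$ of $m$ points each. Every point has a label, and two points are at distance $0$ if their labels agree and $1$ otherwise. Anchor $u_\ell$ has label $\ell$. Independently for each $i$, choose $z_i=(a_i,\ell_i)$ uniformly from $S_i\times\{1,\dots,N\}$ and give $a_i$ the label $\ell_i$. Each remaining point, including $o$, has a label of its own. A minimum spanning tree has weight one less than the number of labels, namely
\[
\mu=N+k(m-1).
\]
Edges at $o$ and edges inside a block have weight $1$ whatever the random choices are. Supplying their weights therefore reveals nothing.

\begin{lemma}\label{lem:gadget}
An algorithm with budget $Q$ returns a spanning tree of $G(k,m,N)$ of expected weight at least $\mu+k-4(Q+N+km)/(mN)$.
\end{lemma}
\begin{proof}
Make the algorithm also query the $N+km$ edges that it returns. We apply Lemma~\ref{lem:search} with $D=mN$. The default answers for $i$ are those obtained when $a_i$ has a label of its own. In a query $\{x,y\}$, the probe $x\in S_i$ names $(x,\ell)$ if $y\notin S_i$ and $y$ has label $\ell\in\{1,\dots,N\}$; otherwise it names nothing.

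If $i$ is not found, then no returned edge at $a_i$ has weight $0$. So if $U$ indices are not found, the zero-weight edges of the returned tree leave at least $\mu+1+U$ components, and the tree weighs at least $\mu+U$. Lemma~\ref{lem:search} gives $\E[U]\ge k-4(Q+N+km)/(mN)$.
\end{proof}

\begin{lemma}\label{lem:params}
Let $2\le t\le n$ and $1\le Q\le cn^2$. There are $k\le t-1$, $m$ and $N$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $G(k,m,N)$ has at most $n/4$ points, and either $m=1$ or $t\le n/4$;
\item every algorithm with budget $Q$ returns a spanning tree of expected weight at least $\mu+k/2$;
\item $k/\mu\ge100c\,\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $k=\lceil t/16\rceil$, $m=\lceil32\sqrt Q/k\rceil$, $p=km$, and $N=32+\lceil16Q/p\rceil$. Then $32\sqrt Q\le p\le k+32\sqrt Q$ and $N\le33+\sqrt Q/2$. The number of points is $1+N+p\le n/16+68\sqrt Q\le n/4$. If $m\ge2$, then $t\le16k<512\sqrt Q\le n/4$. This proves (i).

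We have $Q\le pN/16$. Since $p,N\ge32$, we also have $N+p\le pN/16$. Thus $4(Q+N+p)/(mN)\le k/2$, and Lemma~\ref{lem:gadget} gives (ii).

For (iii), suppose first that $m=1$. Then $Q\le t^2$, so $\Delta=\min\{t,t^2/Q\}$, and
\[
\frac\mu k\le\frac{33}{k}+\frac{16Q}{k^2}\le\frac{528}{t}+\frac{4096\,Q}{t^2}\le\frac{4624}{\Delta}.
\]
If $m\ge2$, then $t<512\sqrt Q$ gives $\Delta\le512\,t/\sqrt Q$. Also $\mu\le N+32\sqrt Q\le66\sqrt Q$. Hence $k/\mu\ge t/(1056\sqrt Q)\ge10^{-6}\Delta$.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $2\le t\le n$ and $1\le Q\le cn^2$. Every algorithm for MFC with budget $Q$ has approximation factor at least $1+50c\,\Delta$. This holds even if the forest is contained in an MST and the algorithm may return any spanning tree.
\end{theorem}
\begin{proof}
Take the gadget of Lemma~\ref{lem:params} and add copies of $o$ until there are $n$ points. Put a path on each block, and put a star centered at $o$ on the other $n-km$ points. Delete $t-k-1$ edges of the star, which is possible by (i). This is an initial forest with $t$ components. The paths, the whole star, and the zero-weight edges $\{a_i,u_{\ell_i}\}$ form a spanning tree of weight $\mu$. So the forest is contained in an MST, and $\OPT=\MST=\mu$.

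Replacing the copies by $o$ and discarding surplus edges turns any output into a spanning tree of the gadget that is no heavier. This needs no queries. By (ii) and (iii), the approximation factor is at least $1+k/(2\mu)\ge1+50c\,\Delta$.
\end{proof}

\subsection{Limits of the learning-augmented framework}
An algorithm for metric MST can offset an expensive completion by replacing edges of the forest. To limit this, we attach a second gadget in which the useful replacements are hard to find.

\begin{theorem}\label{thm:hardgamma}
Let $2\le t\le n$, $1\le\gamma\le n/6$, and $1\le Q\le cn^2$. Every algorithm for learning-augmented MST with budget $Q$ has approximation factor at least
\begin{equation}\label{eq:hardgamma}
\gamma+c\,\Delta-\frac{\gamma(\gamma-1)(Q+n)}{c\,n^2}.
\end{equation}
If the algorithm is deterministic and $Q+n\le cn^2/\gamma^2$, its factor is at least $\gamma+c\,\Delta$.
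\end{theorem}
\begin{proof}
Suppose first that $t>n/4$. Then $\Delta\ge t^2/(Q+t)\ge n^2/(16(Q+n))$ by~\eqref{eq:deltafacts}. With $x=\gamma-1$, the quantity~\eqref{eq:hardgamma} is at most $1+c\Delta+x-x^2/(16c\Delta)\le1+5c\Delta$. If $Q+n\le cn^2/\gamma^2$, then $\gamma\le\gamma^2\le16c\Delta$. So both claims follow from Theorem~\ref{thm:hard}. From now on let $t\le n/4$.

\emph{The instance.} Let $\X_1$ be the gadget of Lemma~\ref{lem:params}, with parameters $k$ and $\mu$. Set
\[
s=\lfloor n/2\rfloor,\qquad N'=\Big\lfloor\frac{s}{2\gamma}\Big\rfloor,\qquad \lambda=\frac{(\gamma-1)\mu}{s-\gamma N'}.
\]
Since $s\ge n/3\ge2\gamma$, we have $N'\ge n/(12\gamma)$. Also $\lambda\le2(\gamma-1)\mu/s$, and so $\lambda N'\le\mu$. Let $\X_2$ be an independent gadget $G(s-N',1,N')$ with all distances multiplied by $\lambda$. It has $s$ points besides its root. Identify the two roots, and set $d(x,y)=d(x,o)+d(o,y)$ for $x\in\X_1$ and $y\in\X_2$. Add copies of $o$ to reach $n$ points; there are at least $n/4\ge t$ of them.

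The forest has a path on each block of $\X_1$ and a star centered at $o$ on all other points, from which we delete $t-k-1$ edges that lead to copies. It has $t$ components and weight $W=\mu+\lambda s$.

Given a spanning tree, replace the copies by $o$, split at $o$ every edge between the two gadgets, and discard surplus edges. This needs no queries and yields spanning trees of $\X_1$ and $\X_2$ whose total weight is no larger. In particular $\MST\ge\mu+\lambda N'$. Equality is attained by the tree consisting of the paths, the edges from $o$ to all anchors and copies, and the zero-weight edges from each $a_i$ in either gadget to its anchor. Exactly $t-1$ of its edges cross between components, and these have weight $0$. By the choice of $\lambda$,
\[
W=\gamma\,\MST,\qquad \mu\le\MST\le2\mu,
\]
and the overlap is at most $\gamma$.

\emph{Randomized algorithms.} Once the random choices in one gadget are fixed, the algorithm acts on the other gadget with budget $Q$. Lemma~\ref{lem:params} for $\X_1$ and Lemma~\ref{lem:gadget} for $\X_2$ show that the expected output weight is at least
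\[
\mu+\frac k2+\lambda\Big(s-\frac{4(Q+s)}{N'}\Big)\ \ge\ W+\frac k2-\frac{8(\gamma-1)\mu(Q+n)}{sN'}.
\]
Divide by $\MST$ and use $sN'\ge n^2/(36\gamma)$. The factor is at least $\gamma+k/(4\mu)-288\gamma(\gamma-1)(Q+n)/n^2$, which implies~\eqref{eq:hardgamma}.

\emph{Deterministic algorithms.} Temporarily give all points of $\X_2$ distinct labels. The weighted forest is unchanged, and it is now contained in an MST. By Lemma~\ref{lem:params}, we can fix the choices in $\X_1$ so that the tree obtained on $\X_1$ weighs at least $\mu+k/2$.

Form a graph on $\X_2\setminus\{o\}$ from the pairs queried in this run and the edges of the tree obtained on $\X_2$. It has at most $Q+n$ edges. An optimal coloring has an edge between every two color classes, so the chromatic number is at most $1+\sqrt{2(Q+n)}\le n/(12\gamma)\le N'$. Choose a proper coloring with exactly $N'$ colors, and use the colors as labels. No answer changes, so the algorithm returns the same tree, which weighs at least $\mu+k/2+\lambda s$. Taking one point of each color as its anchor shows, as before, that $W=\gamma\,\MST$, that $\MST\le2\mu$, and that the overlap is at most $\gamma$. The factor is at least $\gamma+k/(4\mu)\ge\gamma+c\Delta$.
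\end{proof}

\section{Approximate Completion Algorithm}
Our method, \textsf{MFC-Landmark}, is shown in Algorithm~\ref{alg:main}. As in~\cite{veldt26}, a component may have several \emph{representatives}. We choose them from the weights of the forest, so that each point is close to a representative in its own component. We then select a set of \emph{landmarks} among the representatives by farthest-first traversal~\cite{gonzalez}. Only distances between a representative and a landmark are queried.

\begin{algorithm}[t]
\caption{\textsf{MFC-Landmark}$(b,K)$}
\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} weighted trees $T_1,\dots,T_t$ and integers $b,K\ge1$
\State Root each $T_i$ arbitrarily, let $R$ be the set of roots, and set $r=W/b$
\For{each non-root point $v$, children before parents}\label{line:for}
\State $h(v)=\max\big(\{0\}\cup\{h(u)+d(u,v): u\text{ is a child of }v,\ u\notin R\}\big)$
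\State \textbf{if} $h(v)+d(v,\mathrm{parent}(v))>r$ \textbf{then} add $v$ to $R$
\EndFor
\State $L=\emptyset$
\While{$|L|<\min\{K,|R|\}$}
\State Add to $L$ a point of $R\setminus L$ farthest from $L$ (the first is arbitrary)
\State Query the distances from this point to all of $R$
\EndWhile
\State Let $\hat M$ be a lightest completion that uses only edges of $R\times L$
\State \textbf{return} $\hat T=E_t\cup\hat M$
\end{algorithmic}
\end{algorithm}

\subsection{Representatives and landmarks}
The first loop is the standard greedy method for covering a tree by balls; compare~\cite{kariv}.

\begin{lemma}\label{lem:reps}
We have $|R|<t+b$, and every point is within distance $W/b$ of a representative in its own component.
\end{lemma}
\begin{proof}
Assign each point to its nearest ancestor in $R$, counting the point itself. Suppose $x$ is assigned to $v\ne x$, and let $u$ be the child of $v$ on the path to $x$. Since $u\notin R$, we have $d(x,v)\le h(u)+d(u,v)\le r$.

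For each non-root $v\in R$, there is a path of weight $h(v)+d(v,\mathrm{parent}(v))>r$ made of the parent edges of points assigned to $v$. These paths are edge-disjoint. If there are $j\ge1$ of them, then $jr<W=br$, so $j<b$.
\end{proof}

\begin{lemma}\label{lem:landmarks}
For any $x,y\in R$ there is a landmark $z$ with $d(x,z)+d(z,y)\le d(x,y)+4\,\MST/K$. If $K\ge|R|$, the last term can be omitted.
\end{lemma}
\begin{proof}
If $K\ge|R|$, take $z=x$. Otherwise let $\rho$ be the largest distance from a representative to $L$. By the farthest-first rule, $L$ together with a farthest point of $R\setminus L$ consists of $K+1$ points at pairwise distance at least $\rho$. Observation~\ref{obs:tour} gives $\rho\le2\,\MST/K$. For the landmark $z$ nearest to $x$, we have $d(x,z)+d(z,y)\le d(x,y)+2\rho$.
\end{proof}

\subsection{Main approximation guarantees}
\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} makes at most $(t+b)K$ queries and returns a tree with
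\begin{equation}\label{eq:main}
w(\hat T)\le\OPT+(t-1)\Big(\frac{2W}{b}+\frac{4\,\MST}{K}\Big).
\end{equation}
Consequently, for every budget $Q\ge1$ there is a deterministic algorithm that is a $(1+22\Delta)$-approximation for MFC and a $\gamma(1+22\Delta)$-approximation for metric MST. It does not need to know $\gamma$.
\end{theorem}
\begin{proof}
The query bound follows from Lemma~\ref{lem:reps}. For each edge $\{x,y\}\in M^*$, let $x'$ and $y'$ be the representatives that Lemma~\ref{lem:reps} provides for $x$ and $y$. Let $z$ be the landmark that Lemma~\ref{lem:landmarks} provides for $x'$ and $y'$. The pairs $(x',z)$ and $(y',z)$ lie in $R\times L$, they connect the components of $x$ and $y$, and their total weight is at most
\[
d(x,y)+2W/b+4\,\MST/K.
\]
Together, the replacements for all $t-1$ edges of $M^*$ connect the forest, so they contain a completion. As $\hat M$ is no heavier than this completion, \eqref{eq:main} follows.

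Given $Q\ge2t$, choose $b=\max\{t,\lfloor\sqrt{Q/2}\rfloor\}$ and $K=\lfloor Q/(2b)\rfloor\ge1$. Then $(t+b)K\le2bK\le Q$. Since $b\ge\sqrt{Q/8}$ and $K\ge Q/(4b)$,
\[
\frac{2t}{b}\le\frac{6t}{\sqrt Q}\le6\Delta,\qquad \frac{4t}{K}\le\frac{16tb}{Q}\le16\max\Big\{\frac{t^2}{Q},\frac{t}{\sqrt Q}\Big\}=16\Delta.
\]
Both $W$ and $\MST$ are at most $\OPT$, so $w(\hat T)\le(1+22\Delta)\OPT$. If $Q<2t$, then $\Delta\ge t/2$, and we return an arbitrary completion; its edges weigh at most $(t-1)\MST\le2\Delta\,\OPT$ in total. The guarantee for metric MST follows from~\eqref{eq:gamma}.
\end{proof}

Inverting $\Delta$ in Theorems~\ref{thm:hard} and~\ref{thm:main} gives the query complexity of $(1+\eps)$-approximate MFC. Up to an additive constant, and with or without randomization, it is
\[
\Theta(\min\{n^2,t^2/\eps^2\})\quad\text{for }0<\eps\le1,\qquad\Theta(t^2/\eps)\quad\text{for }1\le\eps\le ct.
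\]
For $\eps\ge t-1$, no queries are needed.

\subsection{Reaching the factor $\gamma$}
Theorem~\ref{thm:hardgamma} leaves room for a randomized algorithm to gain a term of order $Q/n^2$ by changing the forest. Sampling edges achieves this.

\begin{lemma}\label{lem:sample}
Given a spanning tree $T$ with its edge weights and an integer $1\le q\le n^2/2$, we can use at most $q$ queries to find a spanning tree $T'$ with
\[
\E[w(T')]\le w(T)-\frac{q}{n^2}\big(w(T)-\MST\big).
\]
\end{lemma}
\begin{proof}
Partition all pairs of points into sets $F_1,\dots,F_B$ of size at most $q$, where $B=\lceil\binom n2/q\rceil\le n^2/q$. Let $T^{(j)}$ be a minimum spanning tree of the graph $T\cup F_j$. Choose $j$ uniformly, query $F_j$, and return $T^{(j)}$.

For a connected graph $H$ on $\X$, let $\kappa_r(H)$ be the number of components formed by its edges of weight at most $r$. By Kruskal's algorithm, a minimum spanning tree of $H$ has $\kappa_r(H)-1$ edges heavier than $r$. Its weight is therefore $\int_0^\infty(\kappa_r(H)-1)\,dr$, a formula familiar from~\cite{crt}.

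Fix $r$ and contract the edges of $T$ of weight at most $r$. Then $\kappa_r(T)-\kappa_r(T\cup F)$ is the size of a largest forest, in the contracted graph, among the edges of $F$ of weight at most $r$. This is subadditive in $F$. Applying subadditivity to $F_1\cup\dots\cup F_B$ and integrating over $r$ gives
\[
w(T)-\MST\le\sum_{j=1}^B\big(w(T)-w(T^{(j)})\big).
\]
Divide by $B$.
\end{proof}

\begin{theorem}\label{thm:rand}
For $1\le Q\le n^2$, there is a randomized algorithm for learning-augmented MST with budget $Q$ and approximation factor at most
\[
\gamma+66\gamma\,\Delta-\frac{(\gamma-1)Q}{3n^2}.
\]
\end{theorem}
\begin{proof}
If $Q<4t$, then $\Delta\ge1/2$, the subtracted term is at most $\gamma\Delta$, and Theorem~\ref{thm:main} suffices. Otherwise let $q=\lfloor Q/2\rfloor$, so that $q\ge2t$ and $q\ge Q/3$. Theorem~\ref{thm:main} with budget $q$ gives a tree whose edge weights are all known. Its weight is at most $\beta\,\MST$ for $\beta=\gamma+66\gamma\Delta$, because $\Delta(t,q)\le3\Delta(t,Q)$ by~\eqref{eq:deltafacts}. Applying Lemma~\ref{lem:sample} gives the factor $(1-q/n^2)\beta+q/n^2\le\beta-(\gamma-1)q/n^2$.
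\end{proof}

\begin{corollary}\label{cor:exact}
Fix $\gamma>1$, let $n$ be sufficiently large, and let $2\le t\le n$. The least budget that allows approximation factor $\gamma$ for learning-augmented MST is $\Theta(n^{4/3}t^{2/3})$ for randomized algorithms and $\Theta(n^2)$ for deterministic ones. For any fixed $\delta>0$, factor $\gamma-\delta$ needs $\Omega(n^2)$ queries even with randomization.
\end{corollary}
\begin{proof}
Write $Q=\theta n^{4/3}t^{2/3}$. Then $t/\sqrt Q=\theta^{-1/2}(t/n)^{2/3}$ and $Q/n^2=\theta(t/n)^{2/3}$. For a large constant $\theta$ we have $\Delta=t/\sqrt Q$, and the bound of Theorem~\ref{thm:rand} is at most $\gamma$. (If $Q>n^2$, compute an exact MST.) For a small constant $\theta$, the quantity~\eqref{eq:hardgamma} exceeds $\gamma$, since $\Delta\ge t/\sqrt Q$ and $(Q+n)/n^2\le(\theta+1)(t/n)^{2/3}$. The other lower bounds are immediate from Theorem~\ref{thm:hardgamma}.
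\end{proof}

\subsection{Runtime analysis and forests with unknown weights}\label{sec:unknown}
Choosing $R$ takes $O(n)$ time and choosing $L$ takes $O(|R||L|)$ time. To compute $\hat M$, contract the components of the forest. A component with no landmark has candidate edges only to components with landmarks, so every such component can take its lightest edge, as in Bor\r{u}vka's algorithm. Contracting these edges leaves at most $|L|$ nodes, and Prim's algorithm finishes in $O(|L|^2)$ time. The algorithm of Theorem~\ref{thm:main} therefore runs in $O(n+Q)$ time.

A heuristic that builds the forest will usually know its edge weights. If not, all our upper bounds hold after $n-t$ more queries. The next theorem determines when a linear cost is unavoidable. Let the \emph{roots-only} variant be Algorithm~\ref{alg:main} without the loop at line~\ref{line:for}; it never uses the weights of the forest.

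\begin{theorem}\label{thm:unknown}
Suppose that the weights of the forest are not supplied.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The roots-only variant makes at most $tK$ queries and satisfies $w(\hat T)\le W+(2-2/t+4t/K)\,\MST$. For $K\ge t$ it makes $\binom t2$ queries and the term $4t/K$ can be omitted. It is then a $(3-2/t)$-approximation for MFC and a $(\gamma+2)$-approximation for metric MST.
\item Fix $\delta\in(0,1)$, let $n$ be sufficiently large, and let $2\le t\le n$. Every algorithm for MFC with budget $Q=\lfloor\delta^2n/2000\rfloor$ has approximation factor greater than $3-2/t-\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), Observation~\ref{obs:tour} gives a tree on the $t$ roots of weight at most $(2-2/t)\MST$. Reroute its edges through landmarks by Lemma~\ref{lem:landmarks}, as in the proof of Theorem~\ref{thm:main}. The two factors follow from $W,\MST\le\OPT$ and~\eqref{eq:gamma}.

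For (b), if $t>\delta^2n/2000$ then $\Delta=t$, and Theorem~\ref{thm:hard} gives a factor above $3$ for large $n$. So assume $t\le\delta^2n/2000$. Split the indices $1,\dots,t$ evenly into $g=\lceil\delta t/12\rceil$ groups, each of size at most $13/\delta$. Create a location for each index and a hub location for each group. A hub is at distance $1$ from the locations of the indices in its group, and all other pairs of locations are at distance $2$. This is a metric.

Let each $T_i$ be a star on at least $\lfloor n/t\rfloor$ points, and let $S_i$ be a set of $D=\lfloor n/t\rfloor-1\ge n/(2t)$ of its leaves. Independently for each $i$, place a uniformly random leaf $a_i\in S_i$ at the hub of its group. Place the rest of $P_i$ at the location of $i$. Then $W=t$ and $\OPT\le t+2(g-1)\le(1+\delta/6)t$.

Make the algorithm query the $t-1$ edges that it adds. Apply Lemma~\ref{lem:search} with $z_i=a_i$: a probe names its own point, and the default answers put all of $P_i$ at the location of $i$. The number $f$ of indices found satisfies $\E[f]\le8t(Q+t)/n\le\delta^2t/125$. An added edge of weight less than $2$ stays within one group and has some $a_i$ as an endpoint, so that group contains a found index. Fewer than $13/\delta$ added edges stay within any one group. The expected output weight is thus at least
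\[
t+2(t-1)-\frac{26}{\delta}\,\E[f]\ \ge\ \Big(3-\frac2t-\frac\delta4\Big)t.
\]
Dividing by $(1+\delta/6)t$ gives a factor of at least $3-2/t-3\delta/4$.
\end{proof}

The roots-only variant also settles the order of the best factor when $\gamma$ is not a constant.

\begin{corollary}\label{cor:allgamma}
For all $2\le t\le n$, $\gamma\ge1$ and $n\le Q\le cn^2$, the best approximation factor for learning-augmented MST with budget $Q$ is $\Theta(\min\{\gamma+\Delta,\,n^2/Q\})$. The constants are absolute, and the bound holds with or without randomization.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:unknown}(a) with $K=\lfloor Q/t\rfloor$ gives the factor $\gamma+2+8t^2/Q\le\gamma+2+8\Delta$. Applied to the empty forest, which has $n$ components and weight $0$, it gives $2+8n^2/Q$. We may run both with half the budget each, after querying nothing else, and keep the lighter tree; if $Q<2n$, run the first when $\gamma\le n$ and otherwise return any spanning tree, which is an $n$-approximation.

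For the lower bound, let $\gamma'=\min\{\gamma,cn^2/(4Q)\}$. If $\gamma'\ge1$, then Theorem~\ref{thm:hardgamma} for overlap at most $\gamma'$ shows that the factor is at least $\gamma'/2$. This is trivial if $\gamma'<1$. The factor is also at least $c\Delta$ by Theorem~\ref{thm:hard}.
\end{proof}

\section{Related Work}
\paragraph{Metric forest completion.}
The problem, the overlap parameter, and the use of representatives are due to Veldt et al.~\cite{veldt25}. The closest work is their follow-up~\cite{veldt26}, which introduces several representatives per component and queries each of them against all $n$ points. It proves the instance-specific factor $1+\mathrm{cost}/W$, where $\mathrm{cost}$ is the sum over components of the covering radius of the representatives. Our argument of moving the endpoints of optimal edges to representatives follows that analysis. Combining their bound with Lemma~\ref{lem:reps} would already give a factor $1+\eps$ with $O(nt/\eps)$ queries. Restricting the queries to $R\times L$ removes the dependence on $n$ and reaches the optimal bound. Their tight example concerns a particular choice of representatives, so it does not conflict with our results.

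\paragraph{Query complexity of metric trees.}
Indyk~\cite{indyk} showed that an $\alpha$-approximate MST needs $\Omega(n^2/\alpha)$ queries. Hiding short edges in a uniform metric, as our gadget does, goes back to that work and is also how~\cite{veldt25} proves hardness of exact MFC. Chen, Khanna and Tan~\cite{ckt} showed that $\tilde\Theta(k^2/\alpha)$ queries are necessary and sufficient to construct an $\alpha$-approximate Steiner tree on $k$ terminals, for $\alpha\ge2$. The middle range of~\eqref{eq:delta} and the roots-only variant are counterparts of that result, with the roots as terminals. Estimating the weight of an MST without constructing the tree is much easier: Czumaj and Sohler~\cite{cs} do so within $1+\eps$ using $\tilde O(n)$ queries for fixed $\eps$.

\section{Conclusions and Discussion}
For MFC, the best error with $Q\le cn^2$ queries is now known up to an absolute constant factor. For metric MST with fixed $\gamma$ and $t=o(n)$, subquadratic algorithms achieve $\gamma+o(1)$ and cannot achieve any smaller constant than $\gamma$. Some finer questions remain. When $\gamma$ grows with $n$, we determine the order of the best factor, but our bounds on the two correction terms differ in their dependence on $\gamma$. The guarantee of Theorem~\ref{thm:rand} is in expectation, and we do not know the cost of reaching exactly $\gamma$ with high probability. Finally, our results are theoretical, and it would be useful to compare \textsf{MFC-Landmark} experimentally with the methods of~\cite{veldt25,veldt26}.

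\end{document}
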